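\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}   {Theorem}[section]
\newtheorem{prop}  [thm]{Proposition}
\newtheorem{cor}   [thm]{Corollary}
\newtheorem{lemma} [thm]{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\cc}{\mathfrak c}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\Gh}{\widehat G}
\newcommand{\Kh}{\widehat K}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Semisimple groups and bounded domains]
{A short proof that semisimple Lie groups are \\
automorphism groups of bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shabat and Tumanov showed that every group in a class containing all
connected real semisimple Lie groups is the full holomorphic automorphism
group of a bounded domain in $\C^N$. We give a short proof of their theorem.
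The domain is a tube parametrized by one explicit map, and a projective
transformation makes it bounded. The boundary of the bounded model is
real-analytic and strongly pseudoconvex at all points but at most one.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of H. Cartan \cite{Cartan}, the biholomorphic automorphisms of a
bounded domain $D\subset\C^N$ form a real Lie group $\Aut(D)$.
Which Lie groups arise in this way?

All compact ones do, and $D$ can be taken strongly pseudoconvex, as shown by
Bedford and Dadok \cite{Bedford} and Saerens and Zame \cite{Saerens}.
For non-compact groups this is too much to ask: by Wong \cite{Wong} and Rosay
\cite{Rosay}, the ball is, up to equivalence, the only bounded strongly
pseudoconvex domain with non-compact automorphism group. One looks instead for
a strongly pseudoconvex domain of \emph{bounded type}, that is, a possibly
unbounded one that is biholomorphic to a bounded domain.

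Tumanov and Shabat \cite{TS} treated connected linear groups.
Winkelmann \cite{Winkelmann}, who supplied a step missing from \cite{TS}, and
Kan \cite{Kan} realized all connected Lie groups on complete hyperbolic Stein
manifolds. Returning to domains, Shabat and Tumanov handled the groups locally
isomorphic to $SL(2,\R)$ in \cite{ST24}. In \cite{ST25} they handled all
covering groups of identity components of self-adjoint real algebraic groups,
and hence all connected semisimple groups.

We give a simpler proof of the latter result (Theorem \ref{Main} and Corollary
\ref{Semisimple}). We keep the basic idea of \cite{ST24,ST25}, which is to
separate the sheets of the covering by a holomorphic map coming from a maximal
compact subgroup, and then to thicken the graph of that map. Two changes remove
most of the work.

First, we use Iwasawa decomposition in place of polar decomposition. The
separating map is then equivariant under a \emph{cocompact} subgroup, so it
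extends holomorphically to a tube of uniform width by compactness alone. This
replaces the matrix estimates of \cite[Sections 6--8]{ST25}. (Kr\"otz and
Stanton \cite{KS} have much finer results on the holomorphic extension of
Iwasawa projections. We do not need them.)

Second, we do not embed anything in a Siegel domain. We append one coordinate,
close to the sum of the squares of the others, and divide by it. A function
dominating a coordinate was used for a similar purpose in the Heisenberg example
of \cite{ST24}. Our extra coordinate also shortens the final step, the exclusion
of unwanted automorphisms, which \cite{ST25} quotes from the literature.
We prove that step too. Besides textbook facts, we rely only on the classical
local extension theorem for biholomorphic maps (Theorem \ref{Extension}).

In Section 2, we state a criterion for a group to be realizable.
In Section 3, we construct the separating map.
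In Section 4, we write down the tube and deduce the main results.
In Section 5, we prove the criterion.

\section{General results}

We use Euclidean norms throughout, also for matrices, and we write
$\langle z,z\rangle=\sum z_j^2$. A real submanifold of $\C^N$ is
\emph{totally real} if none of its tangent spaces contains a complex line. Put
$$
\Pi=\{(z,s)\in\C^{N-1}\times\C:\ 5|s|>1+|z|^2\},\qquad
\sigma(z,s)=(z/s,\,1/s).
$$
The map $\sigma$ is a biholomorphic involution of $\{s\ne0\}$, and on $\Pi$ we
have
\begin{equation}\label{Bounded}
|\sigma(z,s)|^2=(1+|z|^2)/|s|^2<5/|s|<25.
\end{equation}
Hence every domain in $\Pi$ is of bounded type. Moreover, $s\to\infty$ and
$\sigma\to0$ as $(z,s)\to\infty$ in $\Pi$.

\begin{prop}\label{Criterion}
Let $G$ be a connected Lie group and let $Q\subset\R^r$ be an open ball centered
at $0$. Let $\Phi:G\times Q\to\Omega$ be a real-analytic diffeomorphism onto a
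domain $\Omega\subset\Pi\subset\C^N$, where $N\ge\dim G+2$. Let $G$ act on
$\Omega$ by $g_0\Phi(g,y)=\Phi(g_0g,y)$. Suppose that
\begin{itemize}
\item[(a)] each $g_0\in G$ acts holomorphically, and the orbit $y=0$ is totally
real;
\item[(b)] $\Phi(g,y)\to\infty$ uniformly in $y$ as $g$ leaves the compact
subsets of $G$;
\item[(c)] there are a holomorphic map $h:\Omega\to GL(n,\C)$ and a Lie group
homomorphism $\pi:G\to GL(n,\R)$ with discrete kernel such that
$h(gx)=\pi(g)h(x)$.
\end{itemize}
Then there is a $G$-invariant domain $D\subset\Omega$ whose boundary $bD$ in
$\C^N$ lies in $\Omega$ and is real-analytic and strongly pseudoconvex, and for
which $G\to\Aut(D)$ is an isomorphism of Lie groups.
\end{prop}

This is a special case of a principle that goes back to
\cite{Bedford,Saerens,TS,Winkelmann}: a generic thin invariant tube around a
totally real orbit has no extra automorphisms. We postpone the proof to
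Section 5.

\section{Covering groups and Iwasawa decomposition}

In Sections 3 and 4, $G$ is the identity component of a real algebraic matrix
group that is \emph{self-adjoint}, that is, closed under transposition.
By Iwasawa decomposition \cite[Section VII.2, Proposition 7.31]{Knapp}, $G$ has
a compact subgroup $K$ and a closed simply connected subgroup $T$ (usually
written $AN$) such that multiplication $T\times K\to G$ is a real-analytic
diffeomorphism. Replacing $g$ by $\Diag(g,1/\det g)$, we assume that $G$ is a
closed subgroup of $SL(n,\R)$. Then $G$ is closed in $\Mat(n,\R)$, and
$|g|\ge1$ for all $g\in G$.

Let $\pi:\Gh\to G$ be a covering homomorphism, with $\Gh$ connected. Its kernel
$\Gamma$ is discrete and central. Let $\g\subset\Mat(n,\R)$ be the Lie algebra
of both groups, and let $\g^c=\g+i\g$. We write $\exp$ for the exponential map
of $\Gh$, so that $\pi(\exp\xi)=e^\xi$.

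\begin{lemma}\label{Separate}
There are a real-analytic map $w:\Gh\to\R^m$ and a ball $V\subset\g^c$ centered
at $0$ with the following properties.
\begin{itemize}
\item[(a)] The map $f=(\pi,w):\Gh\to\Mat(n,\R)\times\R^m$ is proper.
\item[(b)] $|w(\gamma g)-w(g)|\ge1$ for all $g\in\Gh$ and
$\gamma\in\Gamma\setminus\{e\}$.
\item[(c)] For every $g\in\Gh$, the map $\xi\mapsto w(g\exp\xi)$ extends from
$V\cap\g$ to a holomorphic map $W_g:V\to\C^m$ with $|W_g-w(g)|<1/10$.
\end{itemize}
\end{lemma}

\begin{proof}
Being simply connected, $T$ lifts isomorphically to a subgroup of $\Gh$, which
we also call $T$. Put $\Kh=\pi^{-1}(K)\supset\Gamma$. Then multiplication
$T\times\Kh\to\Gh$ is a real-analytic diffeomorphism. In particular, $\Kh$ is
connected.

As is well known, $\Kh\simeq K_0\times\R^l$ with $K_0$ compact. Indeed, $\Kh$ is
the product of its commutator subgroup, which is compact by Weyl's theorem, and
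its connected center, which is a torus times $\R^l$. The commutator subgroup and
the torus generate a compact group $K_0$, and $K_0\cap\R^l$ is compact, hence
trivial.

A faithful orthogonal representation of $K_0$, together with the identity map of
$\R^l$, gives a proper injective real-analytic map $u:\Kh\to\R^m$ such that
$$
u(kk')=A_k\,u(k'),\qquad k,k'\in\Kh,
$$
where each $A_k$ is a Euclidean motion of $\R^m$. Since $\Gamma$ is discrete, we
can rescale $u$ so that $|u(\gamma)-u(e)|\ge1$ for all
$\gamma\in\Gamma\setminus\{e\}$. Define
$$
w(tk)=u(k),\qquad t\in T,\ k\in\Kh.
$$
If $f(tk)$ stays bounded, then so do $u(k)$ and $\pi(t)$, so $k$ and $t$ stay in
compact sets. This proves (a). Since $\gamma$ is central,
$$
|w(\gamma tk)-w(tk)|=|u(k\gamma)-u(k)|=|u(\gamma)-u(e)|,
$$
which proves (b).

Since $\Kh/\Gamma=K$ is compact, $\Gh=T\Gamma C$ for some compact set $C$. The
map $(g,\xi)\mapsto w(g\exp\xi)$ is real-analytic, so by compactness one ball $V$
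satisfies (c) for all $g\in C$. For $t\in T$ and $\gamma\in\Gamma$ we have
$w(t\gamma g)=A_\gamma w(g)$ for all $g\in\Gh$, and $A_\gamma$ extends to a
complex affine isometry of $\C^m$. Hence $W_{t\gamma g}=A_\gamma W_g$, $g\in C$,
satisfies (c) with the same $V$.
\end{proof}

\section{Action on a domain of bounded type and main results}

Choose a real subspace $\cc$ with $\Mat(n,\R)=\g\oplus\cc$, and let
$\cc^c=\cc+i\cc$. Put $N=n^2+m+1$. For $g\in\Gh$, $\xi\in V$ and
$y'=(c,v,v_0)\in\cc^c\times\C^m\times\C$, define $F_g(\xi,y')=(z,s)\in\C^N$ by
$$
z=\bigl(\pi(g)\,e^{\xi}(I+c),\ W_g(\xi)+v\bigr),\qquad
s=\langle z,z\rangle+v_0.
$$
Let $Q$ be the ball $|y|<\delta$ in the real vector space of all $y=(\eta,y')$
with $\eta\in\g$. Our tube is the image of the map
$$
\Phi:\Gh\times Q\to\C^N,\qquad \Phi(g,y)=F_g(i\eta,y').
$$

\begin{prop}\label{Action}
For small $\delta>0$, the group $\Gh$ and the map $\Phi$ satisfy the hypotheses
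of Proposition \ref{Criterion}.
\end{prop}

\begin{proof}
We take $\delta<1/20$ so small that $p=e^{i\eta}(I+c)$ satisfies $|p-I|<1/20$
on $Q$. We will shrink $\delta$ further, always independently of $g$.

\emph{$\Phi$ is injective.} Since $\Mat(n,\C)=\g\oplus i\g\oplus\cc^c$ and $G$
is closed, the matrices $p$ form a slice for $G$ in $GL(n,\C)$. That is, for
small $\delta$, the product $\pi(g)p$ determines $\pi(g)$, $\eta$ and $c$. So
two points with the same image have group components $g$ and $\gamma g$, where
$\gamma\in\Gamma$. Comparing the $\C^m$-components of $z$ and using Lemma
\ref{Separate}(c), we get $|w(\gamma g)-w(g)|<2(1/10+\delta)<1$. Thus $\gamma=e$
by Lemma \ref{Separate}(b), and then $v$ and $v_0$ agree as well.

\emph{The action is holomorphic.} The map $(\xi,c)\mapsto e^\xi(I+c)$ is
biholomorphic near $0$, and $v$, $v_0$ enter $F_g$ additively. So $F_g$ is
biholomorphic on a neighborhood of $0$ independent of $g$. For small
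$\xi,\xi'\in\g^c$, put $\xi*\xi'=\log(e^\xi e^{\xi'})\in\g^c$. For small
$\xi\in\g$, the identity $W_{g\exp\xi}(\xi')=W_g(\xi*\xi')$ holds for real
$\xi'$ by definition, hence also for complex $\xi'$. Therefore
\begin{equation}\label{Chart}
\Phi(g\exp\xi,\,y)=F_g(\xi*i\eta,\,y').
\end{equation}
The map $(\xi,\eta)\mapsto\xi*i\eta$ from $\g\times\g$ to $\g^c$ is a
real-analytic diffeomorphism near $0$. By \eqref{Chart}, $\Phi$ is a local
real-analytic diffeomorphism, hence a diffeomorphism onto a domain $\Omega$.
Also by \eqref{Chart}, an element $g_0$ acts near $\Phi(g,y)$ as the holomorphic
map $F_{g_0g}\circ F_g^{-1}$, and the orbit $y=0$ is locally
$F_g(\g\times\{0\})$, which is totally real. This gives (a).

\emph{$\Omega$ lies in $\Pi$.} Let $(z,s)=\Phi(g,y)$. The vector
$f=(\pi(g),w(g))$ is real, and $|f|\ge|\pi(g)|\ge1$. Hence
$$
|z-f|\le\tfrac1{20}|\pi(g)|+\tfrac1{10}+\tfrac1{20}\le\tfrac15|f|,\qquad
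\bigl|s-|f|^2\bigr|\le\bigl(\tfrac25+\tfrac1{25}+\tfrac1{20}\bigr)|f|^2
<\tfrac12|f|^2.
$$
Thus $5|s|>\frac52|f|^2>\bigl(1+\frac{36}{25}\bigr)|f|^2\ge1+|z|^2$.

Since $|s|>|f|^2/2$ and $f$ is proper, (b) holds. For (c), take $h$ to be the
matrix component of $z$. Finally, $\dim G\le n^2-1\le N-2$.
\end{proof}

Propositions \ref{Criterion} and \ref{Action} and inequality \eqref{Bounded} now
give the theorem of Shabat and Tumanov \cite[Theorem 5.1]{ST25}, with additional
information on the boundary.

\begin{thm}\label{Main}
Let $\Gh$ be a covering group of the identity component of a self-adjoint real
linear algebraic group. Then $\Gh\simeq\Aut(D)$ for a domain $D\subset\C^N$ of
bounded type with real-analytic strongly pseudoconvex boundary. Moreover,
$\sigma(D)$ is a bounded domain whose boundary is real-analytic and strongly
pseudoconvex at every point other than $0$.
\end{thm}

The next statement follows exactly as in \cite{ST25}.

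\begin{cor}\label{Semisimple}
The conclusion of Theorem \ref{Main} holds for every connected real semisimple
Lie group.
\end{cor}

\begin{proof}
Such a group, with Lie algebra $\g$, covers the identity component of the
algebraic group $\Aut(\g)$ by means of $\Ad$. Let $B$ be the Killing form and
$\theta$ a Cartan involution. With respect to the inner product
$-B(X,\theta Y)$, the transpose of $a\in\Aut(\g)$ is
$\theta a^{-1}\theta\in\Aut(\g)$. So $\Aut(\g)$ is self-adjoint.
\end{proof}

\section{Automorphisms of generic tubes}

It remains to prove Proposition \ref{Criterion}, whose notation we now resume.
We follow the plan of \cite{Winkelmann}: make the boundary generic, extend a
given automorphism across it, and show that the extension comes from $G$. In
place of Chern--Moser invariants and multijet transversality we use Poincar\'e's
count of Taylor coefficients \cite{Poincare}, and in place of Privalov's theorem
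the maximum principle.

We regard $y$ as a $G$-invariant map $\Omega\to Q$. Let $S\subset\R^r$ be the
unit sphere. For a small positive real-analytic function $R$ on $S$, put
$$
D_R=\{\Phi(g,t\theta):\ g\in G,\ \theta\in S,\ 0\le t<R(\theta)\}.
$$
By (b), the boundary of $D_R$ in $\C^N$ is the real-analytic hypersurface in
$\Omega$ with defining function $\rho_R=|y|-R(y/|y|)$.

\begin{lemma}\label{Generic}
There is $R$ such that $bD_R$ is strongly pseudoconvex and has the following
property: if a biholomorphic germ maps $(bD_R,p)$ onto $(bD_R,q)$, then
$q\in Gp$.
\end{lemma}

\begin{proof}
Along the orbit $y=0$, the real Hessian of $|y|^2$ is non-negative, and its null
space is the tangent space of the orbit. That space contains no complex line, so
the Levi form of $|y|^2$ is positive definite there. By invariance, $|y|^2$ is
strictly plurisubharmonic for $|y|<2\epsilon$, for some $\epsilon>0$. Since
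$bD_R/G$ is compact, $bD_R$ is strongly pseudoconvex for all $R$ that are
$C^2$-close to the constant $\epsilon$.

The $k$-jets at a point of real functions on $S$, and of holomorphic maps
$\C^N\to\C^N$, form spaces of real dimensions
$$
J=\binom{r-1+k}{k},\qquad H=2N\binom{N+k}{k}.
$$
These are polynomials in $k$ of degrees $r-1$ and $N$, and
$r-1=2N-\dim G-1>N$. So we can fix $k\ge1$ with $J>H+2r$.

Let $\PP$ be the space of restrictions to $S$ of real polynomials of degree at
most $2k+1$. The $k$-jets of $R\in\PP$ at two points $\theta_1\ne\theta_2$ can
be prescribed arbitrarily. To see this, use $l_2^{k+1}P_1+l_1^{k+1}P_2$, where
$\deg P_j\le k$ and $l_j$ is an affine function vanishing at $\theta_j$ but not
at the other point.

Call $R\in\PP$ near $\epsilon$ \emph{bad} if some biholomorphic germ $\phi$ maps
$(bD_R,p)$ onto $(bD_R,q)$ with $q\notin Gp$. Composing $\phi$ with elements of
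$G$, we can assume that $p=\Phi(e,t_1\theta_1)$ and
$q=\Phi(e,R(\theta_2)\theta_2)$, where $t_1=R(\theta_1)$ and
$\theta_1\ne\theta_2$. Then near $\theta_1$ the function $t=R(\theta)$ solves the
equation
\begin{equation}\label{Implicit}
\rho_R\bigl(\phi(\Phi(e,t\theta))\bigr)=0.
\end{equation}
The $t$-derivative of the left side is non-zero at $(t_1,\theta_1)$, because the
curve $t\mapsto\Phi(e,t\theta_1)$ is transversal to $bD_R$. The $k$-jet of the
left side at $(t_1,\theta_1)$ is a smooth function of
$$
\lambda=\bigl(\theta_1,\ \theta_2,\ t_1,\ \text{the $k$-jet of $R$ at }\theta_2,\
\text{the derivatives of $\phi$ at $p$ of orders }1,\dots,k\bigr).
$$
Now regard these data as independent variables, subject only to the open
conditions that $\theta_1\ne\theta_2$, that $t_1$ and $R(\theta_2)$ lie between
$0$ and the radius of $Q$, and that the above $t$-derivative is non-zero. They
form a manifold $\Lambda$ of dimension at most $J+H+2r$. By implicit
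differentiation of \eqref{Implicit}, each $\lambda\in\Lambda$ determines a
$k$-jet at $\theta_1$, which depends smoothly on $\lambda$.

Thus each $\lambda$ prescribes $k$-jets at both $\theta_1$ and $\theta_2$, and
every bad $R$ has the two jets prescribed by some $\lambda$. The pairs
$(\lambda,R)\in\Lambda\times\PP$ in which $R$ has the jets prescribed by
$\lambda$ form an affine bundle over $\Lambda$ of dimension
$$
\dim\Lambda+\dim\PP-2J\le\dim\PP-(J-H-2r)<\dim\PP.
$$
Its projection to $\PP$ has measure zero. Hence almost every $R\in\PP$ near
$\epsilon$ is not bad.
\end{proof}

We need the following local form of the extension theorem. It combines the
boundary continuity theorem of Forstneri\v c and Rosay \cite{FR} with the
regularity of CR maps \cite{Bell,BR}. It is stated, even without the boundedness
assumption, in \cite[section ``Extension through the boundary'']{Winkelmann}.

\begin{thm}\label{Extension}
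Let $D\subset\C^N$, $N\ge2$, be a bounded domain and let $\phi\in\Aut(D)$.
Suppose $x_j\in D$, $x_j\to p\in bD$ and $\phi(x_j)\to q\in bD$. If $bD$ is
real-analytic and strongly pseudoconvex near $p$ and $q$, then $\phi$ extends
holomorphically to a neighborhood of $p$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{Criterion}]
Let $D=D_R$ be given by Lemma \ref{Generic}, and let $\phi\in\Aut(D)$. We claim
that there are $x_j\in D$ with $x_j\to p\in bD$ and $\phi(x_j)\to q\in bD$.
Otherwise $\phi(x)\to\infty$ whenever $x$ tends to a point of $bD$. Since
$D\subset\Pi$, the holomorphic function
$$
x\mapsto\frac1{s(x)\,s(\phi(x))}
$$
then tends to $0$ both at $bD$ and at infinity. It has no zeros, so this
contradicts the maximum principle. The claim follows.

We apply Theorem \ref{Extension} to $\phi$ and $\phi^{-1}$ in the bounded model
$\sigma(D)$. It shows that $\phi$ extends biholomorphically to a neighborhood of
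$p$ and maps a connected open piece $M\ni p$ of $bD$ onto an open piece of $bD$.
By Lemma \ref{Generic}, for $x\in M$ we have $\phi(x)=g(x)x$, where $g:M\to G$ is
continuous. By (c), the matrix function $h(\phi(x))h(x)^{-1}$, which is
holomorphic near $M$, equals $\pi(g(x))$ on $M$. So each of its entries $a$ is
real on $M$. If $da\ne0$ at a point of $M$, then near that point $M$ coincides
with the Levi-flat hypersurface $\operatorname{Im}a=0$, which is impossible.
Hence $da=0$ on $M$, and $\pi(g(x))$ is constant. Since $\ker\pi$ is discrete,
$g(x)$ is a constant $g_0$. The holomorphic maps $\phi$ and $g_0$ agree on the
real hypersurface $M$, hence on $D$.

Thus the continuous homomorphism $G\to\Aut(D)$ is onto. Evaluation at
$\Phi(e,0)$, followed by $\Phi^{-1}$, gives a continuous inverse.
\end{proof}

\end{document}
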